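\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\partial M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bR}{\mathbf R}

\title{Polarization tomography without a smallness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

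\begin{document}

\begin{abstract}
We consider the non-linear problem of recovering the anisotropy of a medium from the change of polarization of light crossing it. In dimension three, uniqueness was known for small tensor fields and locally near generic ones. We solve the problem for arbitrary smooth tensor fields in every dimension $n\ge3$. We do so locally near a strictly convex boundary point, and globally on manifolds carrying a strictly convex function. For $n=3$ we find the exact gauge, which is trivial for symmetric tensors.

In particular, photoelastic measurements determine a three-dimensional residual stress of any size in a strictly convex body.
\end{abstract}

\maketitle

\section{Introduction and main results}

Polarization tomography aims at finding the anisotropy of a transparent body from the way it changes the polarization of light. The problem goes back to photoelasticity. Glass and plastics become birefringent under load, and one would like to find the stress inside a specimen without cutting it, see \cite{Ab}. In the standard quasi-isotropic model, light follows the geodesics of a Riemannian metric given by the isotropic part of the medium. The anisotropic part acts on the polarization through a system of ordinary differential equations, Rytov's law, see \cite[Chapter~5]{Sh1}.

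This gives the following geometric question. Let $(M,g)$ be a compact connected Riemannian manifold with boundary, of dimension $n\ge3$. Let $f$ be a smooth endomorphism of the complexified tangent bundle. We extend $g$ bilinearly. For a unit vector $v$, we denote by $P=P_v$ the orthogonal projection onto $v^\perp$. Along a unit speed geodesic $\gamma:[0,\ell]\to M$ with endpoints on $\bo$, the polarization $\eta(t)\perp\dot\gamma(t)$ solves
\begin{equation}\label{Rytov}
\frac{D\eta}{dt}=P_{\dot\gamma}\,f\,\eta .
\end{equation}
The \emph{polarization data} are the linear maps $\Phi_f(\gamma):\eta(0)\mapsto\eta(\ell)$. The overall phase is usually not measured. One then knows only the class $[\Phi_f(\gamma)]$ of $\Phi_f(\gamma)$ modulo non-zero scalars. The problem, posed in this form by Novikov and Sharafutdinov \cite{NS,Sh2}, is to what extent $\Phi_f$ or $[\Phi_f]$ determines $f$.

Let us review what is known. The linearizations at $f=0$ are the transverse and the truncated transverse ray transforms. They are studied in \cite{Sh1,LS}, and the first is inverted locally in \cite{UZ}. For the non-linear problem, uniqueness up to a natural obstruction was proved for $C^1$-small $f$ in \cite{NS}, and in \cite{Sh2} for data without phase. The paper \cite{NS} also contains a partial global result in $\R^3$. Novikov \cite{No} gave a reconstruction of small symmetric fields in $\R^3$. Holman \cite{Ho} proved uniqueness and stability locally near generic metrics and fields.

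The closest result to ours is due to Paternain, Salo, Uhlmann and Zhou \cite[Section~8]{PSUZ}. They prove uniqueness with no smallness assumption, under the convexity conditions used below, when $n\ge5$. To our knowledge, the cases $n=3$ and $n=4$ have remained open, even for symmetric fields in a ball of $\R^3$.

In this paper we settle these cases. Dimension three is special. Fix an orientation and let $L_b\eta=b\times\eta$. We can then write
\[
f=f_0I+S+L_b ,
\]
where $f_0$ is a function, $S$ is symmetric and trace free, and $b$ is a vector field. The term $S$ describes birefringence and $b$ describes Faraday rotation. A tilde marks the objects associated with a second field $\tilde f$.

\begin{definition}\label{def}
If $n\ge4$, we call $f$ and $\tilde f$ equivalent if $\tilde f-f$ is a scalar function times $I$. If $n=3$, we call them equivalent if there is a smooth complex function $\mu$, vanishing on $\bo$, such that
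\begin{equation}\label{gauge}
\tilde b=b+\nabla\mu,\qquad S\sin2\mu=0,\qquad \tilde S=S\cos 2\mu .
\end{equation}
\end{definition}

For $S=0$, this is the obstruction found in \cite{NS}. Our first result uses short geodesics only. Strict convexity of $\bo$ means that its second fundamental form is positive.

\begin{theorem}\label{thm_local}
Let $n\ge3$, let $\bo$ be strictly convex at $x_0$, and let $f$, $\tilde f$ be smooth. Assume that $[\Phi_f]=[\Phi_{\tilde f}]$ for all geodesics entering $M$ with initial vector near $S_{x_0}\bo$. Then $f$ and $\tilde f$ are equivalent near $x_0$.

Assume in addition that $\Phi_f=\Phi_{\tilde f}$ for these geodesics, and that either $n\ge4$ or $f$ and $\tilde f$ are symmetric. Then $f=\tilde f$ near $x_0$.
\end{theorem}

For the global result, we assume that $\bo$ is strictly convex and that $M$ carries a strictly convex function, i.e., a smooth $\varphi$ with $\Hess\varphi>0$. By \cite[Lemma~2.1]{PSUZ}, such a function exists if the sectional curvature is non-negative, or if $M$ is simply connected and has no focal points. By the same lemma, its existence implies that $M$ is non-trapping and contractible, and that $\varphi$ has a unique minimum point and no other critical point.

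\begin{theorem}\label{thm_global}
Let $n\ge3$, let $\bo$ be strictly convex, and assume that $M$ carries a strictly convex function. Let $f$, $\tilde f$ be smooth.

(a) We have $[\Phi_f]=[\Phi_{\tilde f}]$ if and only if $f$ and $\tilde f$ are equivalent.

(b) Let $\Phi_f=\Phi_{\tilde f}$. Then $f=\tilde f$ in each of the following cases:
\begin{itemize}
\item $n\ge4$;
\item $n=3$ and $\dv b=\dv\tilde b$, which holds if $f$ and $\tilde f$ are symmetric;
\item $n=3$ and $S\ne0$ on a dense subset of $M$.
\end{itemize}
\end{theorem}

\begin{remark}
In all cases, $\Phi_f=\Phi_{\tilde f}$ holds exactly when $f$ and $\tilde f$ are equivalent and $\tr P(\tilde f-f)$ integrates to zero over every maximal geodesic, see \eqref{phase}. The last case in (b) says that birefringence removes the gauge freedom in the Faraday term. We do not prove stability estimates here.
\end{remark}

The proofs follow the scheme by which Stefanov, Uhlmann and Vasy \cite{SUV1} solved the conformal boundary rigidity problem with partial data. An exact identity, going back to \cite{SU}, turns the equality of the data into the vanishing of a ray transform of $\tilde f-f$, with a matrix weight depending on both unknowns. That transform is inverted near a convex point by the method of Uhlmann and Vasy \cite{UV}, which uses almost tangent rays and an exponential weight. Layer stripping then gives the global result. The paper \cite{PSUZ} uses the same scheme.

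The obstacle in low dimensions is that the localized transform is not elliptic. Consider a covector tangent to the convex hypersurface. For $n=3$, only two tangent directions $\pm v$ are orthogonal to it, and $P_vfP_v$ does not determine $f$. For $n=4$, one skew component is still lost.

We get around this by enlarging the class of unknowns to all polynomials of a high degree in $v$. For this class, ellipticity holds once a gauge is fixed by averaging. The resulting estimate sees only a thin band of directions, of width $\eps$. We show, however, that each step up in degree gains a factor $\eps$. This compensates for the growth of a polynomial away from the band, and it carries the estimate over to a much wider band. There, an algebraic condition on complex covectors can replace ellipticity.

Several ingredients are borrowed. We use the semiclassical version of \cite{UV} due to Vasy \cite{Va}, and we rescale the normal components of tensors as in \cite{SUV2}. The study of transport equations degree by degree goes back to \cite{GK}, see also \cite{PS}. Our algebraic condition is a form of complex ellipticity in the sense of \cite{Sm}.

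The paper is organized as follows. Section~\ref{sec_2} reduces the problem to a linear one. Section~\ref{sec_3} solves the linear problem, and Section~\ref{sec_4} completes the proofs of the theorems. Section~\ref{sec_5} contains applications to photoelasticity and to Maxwell's equations.

\section{Reduction to a pseudo-linear transport equation}\label{sec_2}

We extend $M$, $g$, $f$ and $\tilde f$ smoothly across $\bo$. Let $X$ be the covariant derivative along the geodesic flow, acting on tensors depending on $(x,v)\in SM$. Then $XP=0$. For $n=3$ we write $L=L_v$, so that $XL=0$ and $L^2=-P$. Set
\[
Qf=PfP-\frac{\tr (Pf)}{n-1}\,P .
\]
Let $\Phi^0_f$ be the data of the equation $D\eta/dt=(Qf)\eta$. Then
\begin{equation}\label{phase}
\Phi_f(\gamma)=\exp\Big(\frac1{n-1}\int_\gamma\tr(Pf)\,dt\Big)\,\Phi^0_f(\gamma),
\end{equation}
and $\Phi_f^0(\gamma)$ has determinant one in a parallel frame.

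\subsection{The identity}

\begin{lemma}\label{lem_id}
Let $M$ be as in Theorem~\ref{thm_global}.

(a) If $[\Phi_f]=[\Phi_{\tilde f}]$, there is a smooth $G=PGP$ on $SM$, with determinant one on $v^\perp$, such that
\begin{equation}\label{G}
XG=(Q\tilde f)\,G-G\,(Qf),\qquad G=P\ \text{ over }\bo .
\end{equation}

(b) If $\Phi_f=\Phi_{\tilde f}$, there is also a smooth function $\phi$ on $SM$ with $X\phi=\tr P(\tilde f-f)$ and $\phi=0$ over $\bo$.

With the local data of Theorem~\ref{thm_local}, the same holds over a neighborhood of $x_0$ in $M$.
\end{lemma}

\begin{proof}
By assumption, $\Phi^0_{\tilde f}=c\,\Phi^0_f$ with $c^{n-1}=1$. The factor $c$ is continuous in the initial vector. That vector can be deformed to one tangent to $\bo$, where $c=1$. Hence $\Phi^0_{\tilde f}=\Phi^0_f$.

Fix $(x,v)\in SM$, and let $t_-\le0\le t_+$ be the exit times of the geodesic $\gamma$ with these initial data. Let $U(t,t'):\dot\gamma(t')^\perp\to\dot\gamma(t)^\perp$ be the propagator of $D\eta/dt=(Qf)\eta$. Set $H(x,v,t)=\tilde U(0,t)U(t,0)P_v$. Differentiating in $t$, we find
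\begin{equation}\label{pseudo}
H(t_-)-H(t_+)=\int_{t_-}^{t_+}\tilde U(0,t)\,Q(\tilde f-f)\,U(t,0)P_v\,dt .
\end{equation}
This is the analog of the identity in \cite{SU,SUV1}. Its left side vanishes because $\tilde U(t_+,t_-)=U(t_+,t_-)$. We define $G=H(t_-)=H(t_+)$. Then $G$ has determinant one and solves \eqref{G}.

Smoothness needs checking only near vectors tangent to $\bo$, where we argue as in \cite{PU}. By strict convexity and the Morse lemma with parameters, a defining function of $\bo$ takes the form $q(x,v)-r^2$ along $\gamma$. Here $r=r(x,v,t)$ is a new smooth time variable. So $G$ is the mean of the values of $H$ at $r=\pm\sqrt q$. It is smooth by Whitney's theorem on even functions.

With local data, this argument applies near each vector of $S_{x_0}\bo$. Near the other vectors of $S_{x_0}M$, we use only the exit time that is close to $0$, which is smooth there. The two definitions agree where both apply, and $S_{x_0}M$ is compact.

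In case (b), formula \eqref{phase} shows that $\int_\gamma\tr P(\tilde f-f)\,dt\in2\pi i\mathbb Z$. The integral therefore vanishes, by continuity as above. We repeat the argument with $H=-\int_0^t\tr P(\tilde f-f)\,dt$.
\end{proof}

Put $W=G-P$. Since $W=PW=WP$, equation \eqref{G} becomes
\begin{equation}\label{W}
(X+A)W=Q(\tilde f-f),\qquad W=0\ \text{ over }\bo,
\end{equation}
where $A$ is the following linear map on endomorphisms:
\begin{equation}\label{A}
AW=W\Big(fP-\frac{\tr (Pf)}{n-1}\Big)-\Big(P\tilde f-\frac{\tr (P\tilde f)}{n-1}\Big)W .
\end{equation}
Written this way, $A$ is a polynomial of degree \emph{two} in $v$, which is essential below. From now on we regard $A$ as a given coefficient.

\subsection{The linear problem}
Consider a complex tensor bundle with typical fiber $\mathbb E$. Let $\cF$ and $\cG$ be finite dimensional $SO(n)$-invariant spaces of $\mathbb E$-valued polynomial functions on $\Sph^{n-1}$. Through positive orthonormal frames, they define spaces of functions on each sphere $S_xM$. Let $A(x,v)$ be an endomorphism of the bundle, smooth in $x$ and polynomial of degree at most two in $v$. We assume the following.
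\begin{itemize}
\item[(H1)] $X+A$ maps smooth sections of $\cG$ to sections of $\cF$.
\item[(H2)] If $\zeta\in\C^n\setminus0$, $p$ is an $\mathbb E$-valued polynomial function on $\Sph^{n-1}$, and $(\zeta\cdot v)p\in\cF$, then $p\in\cG$.
\end{itemize}
By approximation, (H1) also holds almost everywhere for Lipschitz sections.

\begin{proposition}\label{prop}
Let $O$ be an oriented Riemannian manifold without boundary, of dimension $n\ge3$, and let (H1) and (H2) hold on $O$. Let $\varphi$ be smooth, with $\varphi(x_0)=0$, $d\varphi(x_0)\ne0$, and $\Hess\varphi>0$ on $\ker d\varphi(x_0)$. Let $W$ be Lipschitz on $SO$ and satisfy
\[
(X+A)W=F\quad\text{a.e.},
\]
where $F$ is a bounded section of $\cF$. If $W(x,\cdot)\in\cG$ whenever $\varphi(x)>0$, then $W(x,\cdot)\in\cG$ for all $x$ near $x_0$.
\end{proposition}

We prove this in Section~\ref{sec_3}.

\subsection{The algebraic conditions}
For equation \eqref{W} with $n\ge4$, we take
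\begin{equation}\label{F4}
\cF=\{Qh:\ h\in\C^{n\times n}\},\qquad \cG=\{0\}.
\end{equation}
For $n=3$, we take
\begin{equation}\label{F3}
\cF=\{(a\cdot v)P+(b\cdot v)L+QS+L\,QS'\},\qquad \cG=\C P+\C L ,
\end{equation}
where $a,b\in\C^3$, and $S$, $S'$ are symmetric and trace free. In dimension three we have
\begin{equation}\label{Q3}
Q(f_0I+S+L_b)=QS+(b\cdot v)L,\qquad L\,(QS)=-(QS)\,L .
\end{equation}
The second identity holds because a symmetric trace free map of a plane anticommutes with the rotation by $\pi/2$. Thus $Q(\tilde f-f)$ is a section of $\cF$ in every dimension.

\begin{lemma}\label{lem_alg}
With $A$ as in \eqref{A}, the spaces \eqref{F4} and \eqref{F3} satisfy (H1) and (H2). Moreover, if $Qh=0$ for all $v$, then the symmetric part of $h$ is scalar, and for $n\ge4$ so is $h$.
\end{lemma}

\begin{proof}
Condition (H1) is trivial for $n\ge4$. For $n=3$ and $p=c_1(x)P+c_2(x)L$, we have
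\[
(X+A)p=(Xc_1)P+(Xc_2)L+p\,(Qf)-(Q\tilde f)\,p .
\]
By \eqref{Q3}, the space $\cF$ is invariant under left and right multiplication by $L$. This gives (H1).

Fix $\zeta\in\C^n\setminus0$ and let $\Sigma=\{v\in\C^n: v\cdot v=1,\ \zeta\cdot v=0\}$. The form $v\cdot v$ has rank at least $n-2\ge1$ on $\zeta^\perp$, so $\Sigma$ spans $\zeta^\perp$. Polynomial identities on the real sphere persist on the complex one. Hence an element of $\cF$ of the form $(\zeta\cdot v)p$ vanishes on $\Sigma$.

Suppose that $Qh=0$ on $\Sigma$. Let $k\cdot k=0$ and $\zeta\cdot k\ne0$. Then $\zeta$ and $k$ span a non-degenerate plane, so some $v\in\Sigma$ is orthogonal to $k$. For this $v$,
\[
k\cdot hk=k\cdot(Qh)k=0 .
\]
Thus $(\zeta\cdot k)(k\cdot hk)$ vanishes on the null cone. The polynomial $k\cdot k$ is irreducible, so it divides $k\cdot hk$. The symmetric part of $h$ is therefore scalar. The skew part, viewed as a two-form $\Omega$, satisfies $v\wedge\Omega=0$ for all $v\in\Sigma$, hence for all $v\in\zeta^\perp$. If $n\ge4$, this space has dimension at least three, and so $\Omega=0$. This proves the last assertion. It also proves (H2) for $n\ge4$, since $\zeta\cdot v\neq0$ on a dense subset of $\Sph^{n-1}$.

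Let $n=3$, and let an element of \eqref{F3} be equal to $(\zeta\cdot v)p$. Take its trace, and the trace of its product with $L$. We find that $a\cdot v=b\cdot v=0$ on $\Sigma$, so $a=c_1\zeta$ and $b=c_2\zeta$. Next, $QS$ is even in $v$, $L\,QS'$ is odd, and $\Sigma=-\Sigma$. Hence $QS=QS'=0$ on $\Sigma$, and $S=S'=0$. Therefore $p=c_1P+c_2L$.
\end{proof}

Conditions (H1) and (H2) also hold for scalar functions, with $A=0$, $\cF=\C$ and $\cG=\{0\}$, because $\Sigma\neq\emptyset$. That case of Proposition~\ref{prop} is the uniqueness theorem of \cite{UV}.

\section{Analysis of the linear problem}\label{sec_3}

This section contains the proof of Proposition~\ref{prop}.

\subsection{Coordinates and norms}
Subtract from $W(x,\cdot)$ its orthogonal projection onto $\cG$ in $L^2(\Sph^{n-1})$. By (H1), we may then assume that
\begin{equation}\label{supp}
W=0\quad\text{over }\{\varphi>0\}.
\end{equation}
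We may also assume that $|d\varphi(x_0)|=1$. Let $s=\varphi-\delta_0\dist(\cdot,x_0)^2$, with $\delta_0>0$ so small that $\Hess s>0$ on $\ker ds(x_0)$. The level sets of $s$ serve as artificial boundaries: the sets $\{\varphi\le0,\ s\ge-2c\}$ shrink to $x_0$ as $c\to0$.

Complete $s$ to positively oriented coordinates $x=(s,y)\in\R\times\R^{n-1}$, centered at $x_0$, in which $g$ is Euclidean at $0$. Choose an orthonormal frame $e_0=\nabla s/|\nabla s|,e_1,\dots,e_{n-1}$ that equals the coordinate frame at $0$. Then
\begin{equation}\label{tangent}
e_as=0,\qquad a\ge1 .
\end{equation}
We use this frame to write $v=(v_0,v')$ and to trivialize the bundle. The connection term is linear in $v$, and we include it in $A$. Then
\[
X=\sum v_ae_a+\sum\Gamma^a_{bc}(x)\,v_bv_c\,\partial_{v_a},
\]
where the second sum is tangent to the sphere. We set
\[
X_0=v_0\partial_s+v'\cdot\partial_y,\qquad \alpha(\omega)=\Hess s(0)\big((0,\omega),(0,\omega)\big),\quad \omega\in\R^{n-1}.
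\]
The quadratic form $\alpha$ is positive definite.

Let $\cP_l$ be the space of $\mathbb E$-valued polynomial functions on $\Sph^{n-1}$ of degree at most $l$. The operator $X$ raises the degree by at most one, and $A$ by at most two. Fix $m\ge2$ with $\cF\subset\cP_m$ and $\cG\subset\cP_{m-1}$, and put
\begin{equation}\label{K}
K=m(m+1)-2\ \ge\ m .
\end{equation}
All polynomials below have degree at most $K+2$. Constants may depend on $K$, but not on the parameters $\rho$, $\tau$ and $\eps$.

Let $Y$ run through a real basis of homogeneous harmonic polynomials on $\R^{n-1}$. Since $|v'|^2=1-v_0^2$, for each $0<\rho\le1$ the functions
\begin{equation}\label{basis}
(v_0/\rho)^j\,Y(v'),\qquad j+\deg Y\le l,
\end{equation}
form a basis of the scalar polynomials of degree at most $l$ on the sphere. Let $|p|_\rho$ be the Euclidean norm of the coefficients of $p$ in this basis. It measures $p$ on the band $|v_0|\le\rho$. We have
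\begin{equation}\label{compare}
|p|_\rho\le|p|_{\rho'}\le(\rho'/\rho)^l\,|p|_\rho,\qquad p\in\cP_l,\quad\rho\le\rho'.
\end{equation}
Let $\Pi_{>l}$ be the projection onto the terms with $j+\deg Y>l$. It does not depend on $\rho$, and its kernel is $\cP_l$.

Write $\lambda=v_0/\rho$. For $a\ge1$ we have $v_aY=Y^++|v'|^2Y^-$, with $Y^\pm$ harmonic of degree $\deg Y\pm1$. Thus
\begin{equation}\label{mult}
v_a\,\lambda^jY=\lambda^jY^+-\rho^2\lambda^{j+2}Y^-+\lambda^jY^- .
\end{equation}
In the norm $|\cdot|_\rho$, multiplication by $v_0$ is therefore $O(\rho)$, and multiplication by $v_a$ or by $A$ is $O(1)$. The second sum in $X$ is $O(1/\rho)$.

For polynomials depending on $x$, we use the weighted norms
\[
\|p\|_\rho^2=\int e^{2\tau s}\,|p(x)|^2_\rho\,dx .
\]

\subsection{Two estimates for $X$}

\begin{lemma}\label{lem_top}
There are a neighborhood $O_0$ of $0$ and $C_0>0$ with the following property. Let $0\le l<K$. Let $q\in H^1$ be compactly supported in $O_0$, with values in $\cP_K$, and let $q=\Pi_{>l}q$. If $0<\rho\le1$ and $\tau\rho^2\ge C_0$, then
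\[
\tau\rho\,\|q\|_\rho+\|Xq\|_\rho\le C\,\|\Pi_{>l+1}Xq\|_\rho .
\]
\end{lemma}

\begin{proof}
Let $\zeta=(\zeta_0,\zeta')\in\C\times i\R^{n-1}$ be non-zero. By \eqref{mult}, the matrix of multiplication by $\zeta_0\lambda+\zeta'\cdot v'$ in the basis \eqref{basis} is continuous in $\zeta$ and in $\rho\in[0,1]$. The part of it which raises the degree is multiplication by the same linear form in the graded ring
\[
\C[\lambda,v']\big/\big(\rho^2\lambda^2+|v'|^2\big).
\]
This quadric is irreducible unless $n=3$ and $\rho=0$. In that case its factors are $v_1\pm iv_2$, and our form is not proportional to either, because $\zeta'$ is imaginary. So the form is never a zero divisor. Looking at the component of highest degree, we see that
\[
q\mapsto\Pi_{>l+1}\big((\zeta_0\lambda+\zeta'\cdot v')q\big)
\]
is injective on $\Pi_{>l}\cP_K$. By compactness, it is bounded below by $c|\zeta|$, uniformly in $\rho$.

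We apply this to the Fourier transform of $e^{\tau s}q$, with $\zeta=(\rho(i\xi-\tau),i\eta)$. By Plancherel's theorem,
\[
\|\Pi_{>l+1}X_0q\|_\rho\ge cD,\qquad D:=\tau\rho\|q\|_\rho+\rho\|\partial_sq\|_\rho+\|\partial_yq\|_\rho .
\]
By \eqref{tangent}, the derivative $\partial_s$ occurs in $X$ only with the factor $v_0$. Hence
\[
\|(X-X_0)q\|_\rho\le C\big(\operatorname{diam}O_0+(\tau\rho^2)^{-1}\big)D ,
\]
and this term can be absorbed. Finally, $\|Xq\|_\rho\le CD$.
\end{proof}

Fix a complement $\mathcal H$ of $\cG$ in $\cP_{m-1}$.

\begin{lemma}\label{lem_low}
Let $O_0$ be small and $\tau$ large. Then
\[
\tau\|q\|_1+\|Xq\|_1\le C\,\|Xq-F'\|_1
\]
for all $q\in H^1$ with values in $\mathcal H$ and all $F'\in L^2$ with values in $\cF$, both compactly supported in $O_0$.
\end{lemma}

\begin{proof}
By (H2) and compactness, $\dist((\zeta\cdot v)q,\cF)\ge c|\zeta||q|_1$ for $q\in\mathcal H$ and $\zeta\in\C^n$. Plancherel's theorem, with $\zeta=(i\xi-\tau,i\eta)$, gives
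\[
\|X_0q-F'\|_1\ge c\big(\tau\|q\|_1+\|\partial_xq\|_1\big).
\]
We absorb $X-X_0$ as in the previous proof.
\end{proof}

\subsection{The localized ray transform}
From now on, $\tau=\eps^{-2}$ with $\eps>0$ small. We parametrize the almost tangent directions by
\[
\theta=(\lambda,\omega)\in\Theta=\{|\lambda|<1,\ 1/2<|\omega|<2\}\subset\R\times\R^{n-1},
\]
and we put $V=(\eps\lambda,\omega)$ and $v_\eps(\theta)=V/|V|$. Evaluate the basis \eqref{basis}, with $\rho=\eps$, at $v_\eps(\theta)$. As $\eps\to0$, it converges to the functions
\[
(\lambda/|\omega|)^j\,Y(\omega/|\omega|).
\]
These are polynomials on the cylinder $|\omega|=1$, extended to be homogeneous of degree zero. They are linearly independent on every open subset of $\Theta$. Let $\cP^0_l$ be the span, with coefficients in $\mathbb E$, of those with $j+\deg Y\le l$.

Fix a non-zero $\chi_*\in C_0^\infty(\Theta)$ with $\chi_*\ge0$. Let $\chi_k$ be the products of $\chi_*$ with those of the above functions for which $j+\deg Y\le K$. We say that a function $W'(x,v)$ \emph{is in gauge} if
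\begin{equation}\label{ingauge}
\int\chi_k(\theta)\,W'(x,v_\eps(\theta))\,d\theta=0\qquad\text{for all $x$ and $k$}.
\end{equation}
The Gram matrix with weight $\chi_*$ is positive definite. Hence
\begin{equation}\label{gram}
p\in\cP_K^0\ \text{ and }\ \int\chi_k\,p\,d\theta=0\ \text{ for all }k\quad\Longrightarrow\quad p=0 .
\end{equation}
For the same reason, when $\eps$ is small, any continuous function can be put in gauge by subtracting a unique element of $\cP_K$ at each $x$.

\begin{lemma}\label{lem_ray}
Let $O_0$ and $\eps$ be small. Let $W'$ and $B$ be Lipschitz, let $R$ be bounded with values in $\cP_{K+2}$, and let all three be compactly supported over $O_0$. Assume that $W'$ is in gauge, that $B=0$ over $\{s>-c\}$, and that
\[
(X+A)W'=R+B\quad\text{a.e.}
\]
Then
\[
\|R\|_\eps\le C\,\|\Pi_{>K+1}R\|_\eps+C\eps^{-C}e^{-c\tau}\|B\|_{\rm Lip}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a class of operators.} Consider smooth amplitudes $a(z,T,u)$ on $\R^n\times\R\times\R^n$ for which all the seminorms $\sup\langle T\rangle^N\langle u\rangle^N|\partial^\beta a|$ are finite. Set
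\[
\mathrm{Op}^\pm(a)\bR(z)=\int_0^{\pm\infty}\!\!\int a(z,T,u)\,\bR(z+Tu)\,du\,dT .
\]
This is a pseudodifferential operator with symbol
\[
\sigma^\pm(z,\zeta)=\int_0^{\pm\infty}\check a(z,T,T\zeta)\,dT,\qquad \check a(z,T,\zeta)=\int e^{iu\cdot\zeta}a(z,T,u)\,du .
\]
Since $\check a$ decreases rapidly in $(T,\zeta)$, we have $|\partial_z^\beta\partial_\zeta^{\beta'}\sigma^\pm|\le C\langle\zeta\rangle^{-1-|\beta'|}$. By the Sobolev continuity of operators with symbols in $S^{-1}_{1,0}$, see \cite[Section~18.1]{Hor}, the norm of $\mathrm{Op}^\pm(a):L^2\to H^1$ is bounded by finitely many seminorms of $a$.

Suppose that $a$ does not depend on $z$. Substitute $T/|\zeta|$ for $T$ and use dominated convergence. We see that $\langle\zeta\rangle\sigma^\pm(\zeta)$ extends continuously to the radial compactification of $\R^n$. Its value at infinity, in the direction of a unit vector $\zeta$, is $\int_0^{\pm\infty}\check a(0,T\zeta)\,dT$.

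\smallskip
\emph{Step 2: the integral identities.} Let $\gamma$ be the geodesic with $\gamma(0)=x$ whose initial velocity has components $V$ in our frame. There are $t_0,c_0>0$ such that, for $x$ near $0$, $\theta\in\Theta$ and $\eps$ small,
\begin{equation}\label{convex}
c_0t^2-2\eps|t|\ \le\ s(\gamma(t))-s(x)\ \le\ Ct^2+2\eps|t|,\qquad |t|\le t_0 .
\end{equation}
We take $t_0$ and the neighborhood of $0$ so small that, in addition, the map
\[
V\longmapsto w=\frac{\gamma(t)-x}{t}
\]
is $C^1$-close to the identity on $\{|V|\le4\}$. It then has an inverse $V(x,t,w)$, which is smooth for $|t|\le t_0$ and $|w|\le3$.

Let $\beta_0\in C_0^\infty(-t_0,t_0)$ equal $1$ on $[-t_0/2,t_0/2]$. Let $O_1$ be a neighborhood of $0$ so small that $\gamma(t)\notin O_1$ when $x\in O_1$ and $t_0/2\le|t|\le t_0$. We will shrink $O_1$ once more in Step~5, and we take $O_0\Subset O_1$. Let $\mathcal U(t)$ solve
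\[
\dot{\mathcal U}=|V|\,\mathcal U\,A(\gamma,\dot\gamma/|V|),\qquad \mathcal U(0)=I .
\]
For $\chi\in C_0^\infty(\Theta)$ and $x\in O_1$, define
\[
N^\pm_\chi R(x)=\frac{e^{\tau s(x)}}{\eps}\int\chi(\theta)\int_0^{\pm\infty}\beta_0(t)\,\mathcal U(t)\,R\Big(\gamma(t),\frac{\dot\gamma(t)}{|V|}\Big)\,|V|\,dt\,d\theta .
\]
With $R+B$ in place of $R$, the inner integral equals $-W'(x,v_\eps(\theta))$ almost everywhere, for either sign. Using \eqref{ingauge} for the second identity, we get
\begin{equation}\label{identities}
(N^+_\chi-N^-_\chi)(R+B)=0\ \text{ for all }\chi,\qquad N^+_{\chi_k}(R+B)=0\ \text{ for all }k .
\end{equation}

\smallskip
\emph{Step 3: rescaling.} Put $z=(s/\eps^2,y/\eps)$, $t=\eps T$ and $w=(\eps u_0,u')$. The point $\gamma(t)$ then has the coordinates $z+Tu$. Let $\bR(z)$ be the vector of coefficients of $e^{\tau s}R$ in the basis \eqref{basis} with $\rho=\eps$. Then $\|R\|_\eps=\eps^{(n+1)/2}\|\bR\|_{L^2}$.

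We change the variable of integration from $\theta$ to $u$. This gives $N^\pm_\chi R=\mathrm{Op}^\pm(a_\eps)\bR$, where the entry of $a_\eps$ corresponding to $(j,Y)$ is
\begin{equation}\label{amp}
e^{-Tu_0}\,\chi(\theta)\,\beta_0(\eps T)\,|V|\,|\det\partial_wV|\ \mathcal U(\eps T)\,\Big(\frac{V_0(t)}{\eps|V|}\Big)^{j}\,Y\Big(\frac{V'(t)}{|V|}\Big).
\end{equation}
Here $(V_0(t),V'(t))$ are the components of $\dot\gamma(t)$ in the frame.

The divisions by $\eps$ cause no singularity. By \eqref{tangent}, the first component of $V(x,t,w)$ vanishes when $t=w_0=0$. Taylor's formula therefore gives
\[
\lambda=u_0\,g_1+T\,g_2,\qquad V_0(t)/\eps=\lambda+T\,g_3 ,
\]
where the $g_i$ are smooth functions of $(x,t,w)=(x,\eps T,\eps u_0,u')$. So $a_\eps$ is smooth in $(x,\eps,T,u)$, down to $\eps=0$. By \eqref{convex}, on its support we have $|u|\le C\langle T\rangle$ and $Tu_0\ge c_0T^2-2|T|$. Hence $a_\eps$ and its $x$-derivatives are bounded in the Schwartz space of $(T,u)$, uniformly in $x$ and $\eps$.

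It follows that $a_\eps$ converges in that space, as $(x,\eps)\to0$, to an amplitude $a_0(T,u)$. In this limit,
\[
u=\big(\lambda+\tfrac12\alpha(\omega)T,\ \omega\big),\qquad V_0(t)/\eps=\lambda+\alpha(\omega)T,\qquad \mathcal U=I .
\]
We identify coefficient vectors with elements $r\in\cP^0_{K+2}$. For $\zeta=(\xi,\eta)$, the symbol of $\mathrm{Op}^\pm(a_0)$ is
\[
\sigma_\chi^\pm(\zeta)\,r=\int_0^{\pm\infty}\!\!\int\chi(\theta)\,E(T)\,|\omega|\,r(\lambda+\alpha T,\omega)\,d\theta\,dT ,
\]
where
\[
E(T)=\exp\big(-\kappa(\lambda T+\tfrac12\alpha T^2)+iT\eta\cdot\omega\big),\qquad\kappa=1-i\xi .
\]

\smallskip
\emph{Step 4: ellipticity.} We claim that the symbols $\langle\zeta\rangle(\sigma^+_\chi-\sigma^-_\chi)$ and $\langle\zeta\rangle\sigma^+_{\chi_k}$ have no common kernel in $\cP^0_{K+1}$, at any point $\zeta$ of the radial compactification. Let $r$ lie in that kernel.

Suppose first that $\zeta$ is finite. Set $\mathcal X=-\kappa\lambda+i\eta\cdot\omega+\alpha(\omega)\partial_\lambda$. This operator is homogeneous of degree one in $\theta$, and
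\begin{equation}\label{exact}
\partial_T\big(E(T)\,p(\lambda+\alpha T,\omega)\big)=E(T)\,(\mathcal Xp)(\lambda+\alpha T,\omega).
\end{equation}
On the cylinder $|\omega|=1$, it raises the degree of polynomials by at most one. Since $\kappa\ne0$, we can remove the powers of $\lambda$ from $r$ one at a time, starting with the highest. We obtain, on the cylinder,
\[
r=\mathcal Xp+h(\omega),\qquad p\in\cP_K^0 .
\]
Since $\chi$ is arbitrary, the first family of symbols and \eqref{exact} give $h(\omega)\int_\R E(T)\,dT=0$. A convergent Gaussian integral is never zero, so $h=0$. By homogeneity, $|\omega|\,r=\mathcal Xp$ everywhere. Now \eqref{exact} gives $0=\sigma^+_{\chi_k}r=-\int\chi_kp\,d\theta$. By \eqref{gram}, $p=0$, and so $r=0$.

At infinity, in the direction of a unit vector $\zeta$, the limits of $\langle\zeta\rangle\sigma^\pm_\chi r$ are
\begin{equation}\label{infty}
\int_0^{\pm\infty}\!\!\int\chi(\theta)\,e^{iT\zeta\cdot\theta}\,|\omega|\,r(\theta)\,d\theta\,dT .
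\end{equation}
The first family of symbols shows that $r=0$ on $\Theta\cap\zeta^\perp$. We deduce that, on the cylinder, $r=i(\zeta\cdot\theta)p$ with $p\in\cP^0_K$. There are two cases, and both use $n\ge3$.

If $\xi\ne0$, division in $\lambda$ gives $r=i(\zeta\cdot\theta)p+h(\omega)$. The polynomial $h$ vanishes on the non-empty open subset $\{|\eta\cdot\omega|<|\xi|\}$ of the connected sphere $\Sph^{n-2}$. Hence $h=0$.

If $\xi=0$, rotate so that $\zeta\cdot\theta=\omega_1$, and write $\omega=(\omega_1,\omega'')$. Write the coefficient of each power of $\lambda$ in $r$ as $\omega_1h_1(\omega)+h_2(\omega'')$. Then $h_2$ vanishes for $|\omega''|=1$. So $h_2$ is divisible by $1-|\omega''|^2$, which equals $\omega_1^2$ on the cylinder.

In both cases, \eqref{infty} equals $-\int\chi p\,d\theta$. Again \eqref{gram} gives $p=0$, and the claim follows.

Injectivity is an open condition. By compactness, we can select finitely many of our symbols so that the system $\sigma$ which they form satisfies
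\begin{equation}\label{elliptic}
\langle\zeta\rangle\,|\sigma(\zeta)r|\ge c_1|r|,\qquad r\in\cP^0_{K+1},\quad\zeta\in\R^n .
\end{equation}
Let $N$ be the corresponding system of operators from \eqref{identities}.

\smallskip
\emph{Step 5: the estimate.} By \eqref{elliptic} and Plancherel's theorem,
\[
\|\bR\|_{L^2}\le C_1\|\sigma(D)\bR\|_{H^1}+C_1\|\Pi_{>K+1}\bR\|_{L^2},
\]
where $C_1$ does not depend on $O_1$ or $\eps$. Let $\vartheta\in C_0^\infty(O_1)$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $O_0$. Since $NR=-NB$,
\[
\sigma(D)\bR=[\sigma(D),\vartheta]\bR+\vartheta\big(\sigma(D)\bR-NR\big)-\vartheta NB .
\]
Each $z$-derivative of a smooth function of $x$ gains a factor $\eps$. The commutator has the amplitudes $a_0(T,u)\big(\vartheta(z+Tu)-\vartheta(z)\big)$, whose seminorms are $O(\eps)$. The second term has the amplitudes $\vartheta(a_0-a_\eps)$. By Step~3, any given seminorm of these is as small as we wish if first $O_1$ and then $\eps$ are taken small. By Step~1, both terms can be absorbed.

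Finally, by \eqref{convex}, $NB(x)$ vanishes unless $\tau s(x)\le-c\tau+C$. Differentiating once under the integral sign, we obtain
\[
\|\vartheta NB\|_{H^1}\le C\eps^{-C}e^{-c\tau}\|B\|_{\rm Lip}. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
Fix $O_0$ for which Lemmas~\ref{lem_top}--\ref{lem_ray} hold. Choose $c>0$ with $\{\varphi\le0,\ s\ge-2c\}\Subset O_0$. Let $\psi(s)$ be smooth, with $\psi=1$ for $s\ge-c$ and $\psi=0$ for $s\le-2c$. By \eqref{supp}, the function $\psi W$ is compactly supported over $O_0$. We write $\cE$ for any quantity bounded by $C\eps^{-C}e^{-c\tau}$, where $C$ may depend on $W$.

Let $p$, with values in $\cP_K$, be such that $W'=\psi W-p$ is in gauge. It depends on $\eps$, it is Lipschitz, and it vanishes at those $x$ where $\psi W(x,\cdot)=0$. We have $(X+A)W'=R+B$ with
\[
R=\psi F-(X+A)p,\qquad B=(X\psi)W .
\]
The function $B$ does not depend on $\eps$. Decompose
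\[
p=p_0+q,\qquad q=q_1+q_2,\qquad p_0\in\cG,\quad q_1\in\mathcal H,\quad q_2=\Pi_{>m-1}p .
\]
By (H1), the function $F_\eps=\psi F-(X+A)p_0$ takes values in $\cF\subset\cP_m$, and
\begin{equation}\label{q}
(X+A)q=F_\eps-R .
\end{equation}

\smallskip
\emph{The thin band.} Put $T_l=\|\Pi_{>l}q\|_\eps$. Since $A$ has degree two, \eqref{q} gives $\|\Pi_{>K+1}R\|_\eps\le CT_{K-1}$. By Lemma~\ref{lem_ray},
\begin{equation}\label{R1}
\|R\|_\eps\le CT_{K-1}+\cE .
\end{equation}
Let $m-1\le l\le K-1$. By \eqref{q},
\[
\Pi_{>l+1}X\Pi_{>l}q=-\Pi_{>l+1}\big(A\,\Pi_{>l-1}q+R\big).
\]
We apply Lemma~\ref{lem_top} with $\rho=C_0^{1/2}\eps$. By \eqref{compare}, the corresponding norm is equivalent to $\|\cdot\|_\eps$. We get
\[
T_l\le C\eps\big(T_{l-1}+\|R\|_\eps\big).
\]
These $K-m+1$ inequalities give $T_{K-1}\le C\eps^{K-m+1}\|q\|_\eps+C\eps\|R\|_\eps$. Inserting this in \eqref{R1}, we find for small $\eps$ that
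\begin{equation}\label{R2}
\|R\|_\eps\le C\eps^{K-m+1}\|q\|_\eps+\cE .
\end{equation}

\smallskip
\emph{The wide band.} Now take $\rho=\eps^{1/m}$. Then $\tau\rho^2\to\infty$, and $\rho^{K+2}=\eps^{m+1}$ by \eqref{K}. From \eqref{compare} and \eqref{R2},
\[
\|R\|_\rho\le(\rho/\eps)^{K+2}\|R\|_\eps\le C\rho^{K+2}\eps^{-m-1}\|q\|_\eps+\cE\le C\|q\|_\rho+\cE .
\]
We have $\Pi_{>m}Xq_2=-\Pi_{>m}(Aq+R)$. So Lemma~\ref{lem_top} yields
\begin{equation}\label{q2}
\tau\rho\|q_2\|_\rho+\|Xq_2\|_\rho\le C\|q\|_\rho+\cE .
\end{equation}
The function $Xq_1-F_\eps=-(Xq_2+Aq+R)$ takes values in $\cP_m$. Passing from its $\rho$-norm to its $1$-norm therefore costs only $\rho^{-m}=\eps^{-1}$. By Lemma~\ref{lem_low},
\begin{equation}\label{q1}
\tau\|q_1\|_1+\|F_\eps\|_1\le C\|Xq_1-F_\eps\|_1\le C\eps^{-1}\|q\|_\rho+\cE .
\end{equation}
Since $\tau=\eps^{-2}$ and $\rho\ge\eps$, the estimates \eqref{q2} and \eqref{q1} give
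\[
\|q\|_\rho\le\|q_1\|_1+\|q_2\|_\rho\le C\eps\|q\|_\rho+\cE .
\]
Hence $\|q\|_\rho\le\cE$ for small $\eps$. By \eqref{q1}, also $\|F_\eps\|_1\le\cE$. In particular,
\begin{equation}\label{limit}
F_\eps\longrightarrow0\quad\text{in $L^2$ over }\{s>-c/2\},\quad\text{as }\eps\to0 .
\end{equation}

\smallskip
\emph{Conclusion.} Over $\{s>-c/2\}$ we have $(X+A)(W-p_0)=F_\eps$. Moreover, $W-p_0=0$ over $\{\varphi>0\}$. Consider a unit speed geodesic $\gamma$ starting at a point $x$ near $0$, oriented so that $d\varphi(\dot\gamma(0))\ge0$. By the convexity assumption, $\varphi(\gamma(t))\ge\varphi(x)+c_2t^2$ for small $t\ge0$, with a uniform $c_2>0$. So there is a neighborhood $O'$ of $0$ such that every geodesic through $O'$ reaches $\{\varphi>0\}$, in one direction or the other, in a short time and without leaving $O_0\cap\{s>-c/2\}$.

We integrate the transport equation along these segments. The geodesic flow preserves the Liouville measure, so \eqref{limit} implies that $W-p_0\to0$ in $L^2(SO')$. Each $p_0$ takes values in $\cG$, and $W$ is continuous. Hence $W(x,\cdot)\in\cG$ for all $x\in O'$. \qed

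\section{Proofs of Theorems~\ref{thm_local} and \ref{thm_global}}\label{sec_4}

We extend $W=G-P$ and $\phi$ by zero outside $M$. They are smooth over $M$ and vanish over $\bo$, so the extensions are Lipschitz. They satisfy the same transport equations almost everywhere, with the right sides extended by zero.

\begin{proof}[Proof of Theorem~\ref{thm_local}]
Let $\varphi$ be the signed distance to $\bo$, positive outside $M$. By \eqref{W}, Lemma~\ref{lem_alg} and Proposition~\ref{prop}, we have $W(x,\cdot)\in\cG$ near $x_0$.

If $n\ge4$, then $W=0$. Hence $Q(\tilde f-f)=0$, and $\tilde f-f$ is scalar by Lemma~\ref{lem_alg}.

If $n=3$, then $G=c_1(x)P+c_2(x)L$, where $c_1^2+c_2^2=1$ because $G$ has determinant one. On $\bo$ we have $c_1=1$ and $c_2=0$. Near $x_0$ we can thus write $c_1+ic_2=e^{i\mu}$, with $\mu$ smooth and $\mu=0$ on $\bo$. Then $G=e^{\mu L}$ on $v^\perp$. By \eqref{Q3}, equation \eqref{G} for such a $G$ is equivalent to
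\begin{equation}\label{final}
Q\tilde S+(\tilde b\cdot v)L=\cos(2\mu)\,QS+\sin(2\mu)\,L\,QS+\big((b+\nabla\mu)\cdot v\big)L .
\end{equation}
We separate the skew part, the symmetric part odd in $v$, and the symmetric part even in $v$. The map $S\mapsto QS$ is injective by Lemma~\ref{lem_alg}. So \eqref{final} is equivalent to \eqref{gauge}, and the first assertion is proved.

If $n=3$ and $f$, $\tilde f$ are symmetric, then $\nabla\mu=0$ and so $\mu=0$. Under the hypotheses of the second assertion we therefore have $\tilde f-f=hI$ with $h$ scalar. By Lemma~\ref{lem_id}(b), $X\phi=(n-1)h$. The scalar case of Proposition~\ref{prop} gives $\phi=0$, and hence $h=0$, near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_global}]
Let $\varphi$ be a strictly convex function on $M$, extended smoothly. Assume that $[\Phi_f]=[\Phi_{\tilde f}]$. Let $Z$ be the closure of the set of those $x\in M$ for which $W(x,\cdot)\notin\cG$.

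Suppose that $Z\ne\emptyset$, and let $x_0$ be a maximum point of $\varphi$ on $Z$. The set $Z$ has non-empty interior, so $x_0$ is not the minimum point of $\varphi$ on $M$. Hence $d\varphi(x_0)\ne0$. We have $W(x,\cdot)\in\cG$ whenever $\varphi(x)>\varphi(x_0)$, whether or not $x\in M$. Proposition~\ref{prop} shows that a neighborhood of $x_0$ is disjoint from $Z$, which is a contradiction. So $W$ takes values in $\cG$ everywhere.

For $n\ge4$, this proves that $f$ and $\tilde f$ are equivalent. Let $n=3$. Since $M$ is contractible, it is orientable and $\bo$ is connected. The logarithm $\mu$ therefore exists on all of $M$, with $\mu=0$ on $\bo$, and \eqref{gauge} follows as before.

Conversely, let $f$ and $\tilde f$ be equivalent. Then \eqref{G} is solved by $G=P$ if $n\ge4$, and by $G=e^{\mu L}P$ if $n=3$. Multiplication by $G$ maps solutions of $D\eta/dt=(Qf)\eta$ to solutions of $D\eta/dt=(Q\tilde f)\eta$, and it does not change their boundary values. Hence $\Phi^0_f=\Phi^0_{\tilde f}$. This proves (a).

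For (b), we first show that $\tilde f-f$ is scalar. For $n\ge4$ this is part (a). Let $n=3$. If $\dv b=\dv\tilde b$, then $\mu$ is harmonic and vanishes on $\bo$. If $S\ne0$ on a dense set, then $\sin2\mu=0$ everywhere, and $\mu$ is constant. In both cases $\mu=0$. Thus $\tilde f-f=hI$ and $X\phi=(n-1)h$. The layer stripping argument above, applied to $\phi$, gives $\phi=0$. So $h=0$.
\end{proof}

\section{Stresses and conductivities are determined by polarization data}\label{sec_5}

We return to photoelasticity. Let $M\subset\R^3$ be a body with a known isotropic refractive index $n_0$. We assume that $g=n_0^2\,dx^2$ satisfies the hypotheses of Theorem~\ref{thm_global}. This is the case if $n_0$ is constant and $\bo$ is smooth and strictly convex. By the stress-optic law \cite{Ab}, a symmetric stress tensor $\sigma$ produces the field
\[
f=i\big(C_1\sigma+C_2(\tr\sigma)I\big),
\]
where $C_1\ne0$ and $C_2$ are known smooth coefficients.

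\begin{corollary}
The data $[\Phi_f]$ determine the trace free part of any smooth stress $\sigma$. Among stresses satisfying the equilibrium equation $\dv\sigma=0$, these data and the normal traction at one boundary point determine $\sigma$.
\end{corollary}

\begin{proof}
Here $b=\tilde b=0$, so $\mu=0$ in \eqref{gauge}. Hence $\tilde\sigma-\sigma=hI$. The equilibrium equation gives $\nabla h=0$, and the traction gives $h=0$.
\end{proof}

A residual stress has zero traction on $\bo$, so it is determined by the optical data alone.

Rytov's law also describes the high frequency limit of the Maxwell system
\begin{equation}\label{Maxwell}
\partial_tE-\curl H+\varsigma E=0,\qquad \partial_tH+\curl E=0\qquad\text{in }\R\times\R^3,
\end{equation}
with an anisotropic conductivity $\varsigma(x)$. This yields a uniqueness result for the full system.

\begin{corollary}
Let $\varsigma$, $\tilde\varsigma$ be smooth symmetric matrix functions supported in a closed ball $M\subset\R^3$. Assume that the solutions of the two systems \eqref{Maxwell} agree outside $M$ for $t>0$, for all smooth divergence free initial data with compact support outside $M$. Then $\varsigma=\tilde\varsigma$.
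\end{corollary}

\begin{proof}
Write \eqref{Maxwell} as $\mathcal Lu=0$ for $u=(E,H)$. This is a symmetric hyperbolic system with spatial symbol $\mathcal S(\xi)u=(-\xi\times H,\xi\times E)$. Fix a unit vector $v$. The kernel of $\mathcal S(v)-1$ consists of the vectors $(\eta,v\times\eta)$ with $\eta\perp v$. For $u_0=(\eta,v\times\eta)$, a direct computation shows that $\mathcal Lu_0$ is orthogonal to this kernel exactly when
\[
(\partial_t+v\cdot\nabla)\eta=-\tfrac12P_v\,\varsigma\,\eta .
\]
Let $\eta$ solve this equation, with a smooth initial value $\eta_0\perp v$ compactly supported outside $M$. We can then solve $i(\mathcal S(v)-1)u_1=-\mathcal Lu_0$. As $k\to\infty$, the function $e^{ik(x\cdot v-t)}(u_0+u_1/k)$ solves the system up to $O(1/k)$ in $L^2$.

Its initial value differs by $O(1/k)$ from the divergence free data
\[
E=-(ik)^{-1}\curl\big(e^{ikx\cdot v}\,v\times\eta_0\big),\qquad H=(ik)^{-1}\curl\big(e^{ikx\cdot v}\eta_0\big).
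\]
By the energy estimate, the exact solution with these data satisfies $E=e^{ik(x\cdot v-t)}\eta+O(1/k)$ in $L^2$, on bounded time intervals. Hence $\eta=\tilde\eta$ outside $M$. Since $v$ and $\eta_0$ are arbitrary, $\Phi_{-\varsigma/2}=\Phi_{-\tilde\varsigma/2}$. Theorem~\ref{thm_global}(b) completes the proof.
\end{proof}

\end{document}
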